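\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\PP}{\mathcal{P}_2}
\newcommand{\Smi}{S_{\vec m,\vec\imath}}

\title[Dominoes and Fluctuations]
{Dominoes and \\ Fluctuations of Wishart Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof, by inclusion--exclusion in Wick's formula, of
the theorem of Kusalik, Mingo, and Speicher that shifted Chebyshev
polynomials diagonalize the fluctuations of independent Wishart
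matrices.
\end{abstract}

\maketitle

\section{Introduction}

A complex Wishart matrix is a random matrix $X=G^*G$, where $G$ is an
$M\times N$ array of independent centred complex Gaussian variables of
variance $1/N$. When $M$ and $N$ grow in proportion, the eigenvalues
of $X$ follow the Marchenko-Pastur law, and one can ask how the traces
of polynomials in $X$ deviate from the values which this law
predicts. That the deviations are Gaussian goes back to Jonsson
\cite{jon}. Cabanal-Duvillard \cite{cd} showed by stochastic calculus
that their covariance is diagonal in a basis $\{\Gamma_n\}_n$ of
shifted Chebyshev polynomials of the first kind, in analogy with
Johansson's theorem \cite{joh} on Hermitian ensembles. For several
matrices one also needs the orthogonal polynomials $\{\Pi_n\}_n$ of
the Marchenko-Pastur law. The result, due to Kusalik, Mingo, and
Speicher \cite{kms}, is the following.

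\begin{maintheorem}
For independent Wishart matrices $X_1,\dots,X_p$, the traces
\[
\Tr(\Gamma_n(X_i))\qquad\text{and}\qquad
\Tr\big(\Pi_{m_1}(X_{i_1})\cdots\Pi_{m_k}(X_{i_k})\big),
\]
where $k\ge2$ and $i_1\ne i_2\ne\dots\ne i_k\ne i_1$, converge jointly
to Gaussian variables. The limits are independent, except that
rotating a product leaves its trace unchanged and reversing a product
conjugates its trace.
\end{maintheorem}

The full statement, with the means and variances, is Theorem
\ref{mt}. The proof in \cite{kms} takes from Mingo and Nica \cite{mn}
the vanishing of the higher cumulants and a formula for the covariance
as a sum over non-crossing annular permutations. These permutations
are then cut into halves, the halves are enumerated, and the resulting
triangular arrays are shown to be inverse to the arrays of
coefficients of the $\Gamma_n$ and the $\Pi_n$. The means require a
further argument. Another route combines the one-matrix theorem with
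second order freeness \cite{ms,mss}; it depends on the same annular
diagrams and, in \cite{mss}, on the asymptotics of the Weingarten
function.

Our proof assumes only Wick's formula and the method of moments. Let
us describe the idea. Write $X^n$ as the string $G^*G\cdots G^*G$, and
cover some disjoint pairs of neighbouring letters with dominoes.
Replace a covered $G^*G$ by $-c$, where $c=\lim M/N$, and a covered
$GG^*$ by $-1$. The sum over all ways of doing this is $\Pi_n(X)$. For
example, the five terms of $\Pi_2(X)=X^2-cX-X-cX+c^2$ are
\begin{gather*}
G^*G\,G^*G,\qquad \boxed{G^*G}\,G^*G,\qquad G^*\,\boxed{GG^*}\,G,\\
G^*G\,\boxed{G^*G}\,,\qquad \boxed{G^*G}\;\boxed{G^*G}\,.
\end{gather*}
Closing the string into a circle produces $\Gamma_n$ instead. Now
$\E(G^*G)=(M/N)I_N$ and $\E(GG^*)=I_M$. So if $M=cN$, the dominoes
remove from Wick's formula exactly those pairings in which two
neighbours are paired. In the remaining pairings every summation index
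is tied to at least one other. A product of traces with $2n$ letters
then has at most $n$ free indices, against a normalization of
$N^{-n}$, and it has exactly $n$ only when the traces are matched in
twos, letter against letter. The sum over such matchings is a Gaussian
moment. Thus Gaussianity, the covariance, and the means all come from
one count, in which planarity, the genus, and cumulants play no part.

The ingredients have a history. It is classical that Chebyshev
polynomials count dominoes on paths and cycles, and our sieve is of
the kind used by Godsil \cite{g} and by de Sainte-Catherine and
Viennot \cite{sv} to integrate products of orthogonal polynomials.
That such polynomials remove backtracking from the moment method is
the theme of Sodin \cite{s} and Feldheim and Sodin \cite{fs}. Kargin
\cite{k} used this to diagonalize the fluctuations of linear
statistics of overlapping sample covariance matrices, treating first
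entries of modulus one, for which the identities are exact. For
Gaussian matrices the closest work known to us is that of Liu and Zou
\cite{lz}, who obtain an exact expansion of Chebyshev moments by
contracting and counting the trees in a ribbon graph, and who also
consider matrices of Wishart type. See also the pruned traces of
\cite{gmm}, and a related count for the elliptic Ginibre ensemble in
\cite{fg}. What we add is that a sieve with two weights, applied to
the rectangular factors, yields precisely the variables of \cite{kms},
mixed traces and centring constants included, and gives their joint
moments exactly for all $M$ and $N$ (Proposition \ref{exact}).

Sections \ref{notation}--\ref{wishart} contain the definitions and the
statement, and Sections \ref{dominoes}--\ref{proof} the proof.

\section{Notation}\label{notation}

We write $[n]=\{1,\dots,n\}$, and $\PP(n)$ for the set of partitions
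of $[n]$ into pairs. The expectation is $\E$, and the trace $\Tr$ is
not normalized. Wick's formula \cite[Theorem 1.28]{ja} says that if
$\xi_1,\dots,\xi_n$ are complex linear combinations of centred jointly
Gaussian variables, then
\[
\E(\xi_1\cdots\xi_n)=\sum_{\pi\in\PP(n)}\ \prod_{\{s,t\}\in\pi}
\E(\xi_s\xi_t).
\]

Throughout, $G_1,\dots,G_p$ are $M\times N$ matrices all of whose
entries $g$ are independent centred complex Gaussian variables with
$\E(g^2)=0$ and $\E(|g|^2)=1/N$, and $X_i=G_i^*G_i$. We fix $c>0$ and
$c'\in\mathbb R$. As in \cite{kms}, limits are taken as
$M,N\to\infty$ with
\[
\eps:=M-cN\longrightarrow c'.
\]

\section{Shifted Chebyshev Polynomials}\label{chebyshev}

Let $C_n(2\cos\theta)=2\cos n\theta$ and
$U_n(2\cos\theta)=\sin((n+1)\theta)/\sin\theta$. With
$u=(x-1-c)/\sqrt c$, put
\[
\wt\Gamma_n(x)=c^{n/2}C_n(u),\qquad
\Pi_n(x)=c^{n/2}U_n(u)+c^{(n-1)/2}U_{n-1}(u)
\]
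for $n\ge0$, and
\[
\Gamma_1(x)=x-c,\qquad
\Gamma_n(x)=\wt\Gamma_n(x)+(-1)^n(c-1)\quad(n\ge2).
\]
For $n\ge1$ these are the polynomials of \cite{kms}. Both
$\{\wt\Gamma_n\}_n$ and $\{\Pi_n\}_n$ inherit from the Chebyshev
polynomials the recurrence
\[
P_{n+1}=(x-1-c)P_n-cP_{n-1}\qquad(n\ge1),
\]
with initial values $\wt\Gamma_0=2$, $\wt\Gamma_1=x-1-c$ and
$\Pi_0=1$, $\Pi_1=x-c$. Put $x=y^2$. The matrix
\[
K=\begin{pmatrix}K_{00}&K_{01}\\K_{10}&K_{11}\end{pmatrix}
 =\begin{pmatrix}y^2-c&y\\-y&-1\end{pmatrix}
\]
has trace $x-1-c$ and determinant $c$, so by the Cayley-Hamilton
theorem its powers obey the same recurrence. Comparing initial values
gives
\begin{equation}\label{transfer}
(K^n)_{00}=\Pi_n(y^2),\qquad \Tr(K^n)=\wt\Gamma_n(y^2).
\end{equation}

\section{Wishart Matrices}\label{wishart}

It is convenient to index both kinds of traces by \emph{words}
$w=(a_1,\dots,a_n)$ of length $|w|=n\ge1$ in the colours $1,\dots,p$.
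If $w=(i,\dots,i)$ is constant, let
\[
T_w=\Tr(\Gamma_n(X_i))+(-1)^n\eps .
\]
Otherwise $w$, read cyclically, splits into $k\ge2$ maximal runs of
one colour. If their lengths are $\vec m=(m_1,\dots,m_k)$ and their
colours are $\vec\imath=(i_1,\dots,i_k)$, let
\[
T_w=\Smi:=\Tr\big(\Pi_{m_1}(X_{i_1})\cdots\Pi_{m_k}(X_{i_k})\big).
\]
In this way the rotation classes of non-constant words correspond to
the rotation classes of pairs $(\vec m,\vec\imath\,)$ with
$i_1\ne i_2\ne\dots\ne i_k\ne i_1$.

Let $w^*$ be $w$ read backwards. As the $X_i$ are Hermitian and our
polynomials are real, $\ol{T_w}=T_{w^*}$. Let $\rho(v,w)$ be the
number of the $|v|$ rotations of $v$ which turn it into $w$; this is
$0$ if $|v|\ne|w|$. For a constant word, $\rho(w,w)=|w|$. A rotation
fixing a non-constant word permutes its runs, so in that case
$\rho(w,w)$ is the number $|(\vec m,\vec\imath\,)|$ of the $k$
rotations of $(\vec m,\vec\imath\,)$ which leave it unchanged.

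\begin{theorem}\label{mt}
The family $\{T_w\}_w$ converges, in joint moments and in
finite-dimensional distributions, to a centred jointly Gaussian family
$\{Z_w\}_w$ with
\begin{equation}\label{covariance}
\ol{Z_w}=Z_{w^*},\qquad \E(Z_v\ol{Z_w})=c^{|w|}\rho(v,w).
\end{equation}
Thus the variables $\Tr(\Gamma_n(X_i))$ and $\Smi$, one from each
rotation class, are asymptotically Gaussian with diagonal covariance.
They are asymptotically independent, provided that of two distinct
classes which are reverses of one another only one is kept. Their
means and variances satisfy
\begin{align*}
\E\big(\Tr(\Gamma_n(X_i))\big)&\to(-1)^{n-1}c',&
\operatorname{Var}\big(\Tr(\Gamma_n(X_i))\big)&\to nc^n,\\
\E(\Smi)&\to0,&
\E(|\Smi|^2)&\to|(\vec m,\vec\imath\,)|\,c^{m_1+\dots+m_k}.
\end{align*}
\end{theorem}

\begin{remark}
This is Theorem 1 of \cite{kms}, with two corrections to the wording
of the arXiv version. The first mean is printed there as $(-1)^nc'$,
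whereas already $\E(\Tr(\Gamma_1(X_i)))=M-cN\to c'$. Also, reversal is
not mentioned there. The words $(1,2,3)$ and $(3,2,1)$ lie in
different rotation classes, and their limits are orthogonal; but they
are complex conjugates, and so cannot be independent.
\end{remark}

\section{Dominoes on a Circle}\label{dominoes}

\begin{definition}
The \emph{circle} of $w=(a_1,\dots,a_n)$ consists of $2n$ cyclically
ordered points carrying the letters
\[
G_{a_1}^*,\ G_{a_1},\ G_{a_2}^*,\ G_{a_2},\ \dots,\
G_{a_n}^*,\ G_{a_n}.
\]
Two consecutive points form an \emph{inner domino} if they read
$G_a^*G_a$ for some $a$, and an \emph{outer domino} if they read
$G_aG_a^*$ for some $a$. When $n=1$ the two points can be read in
either order, and we count them as an outer domino only. Thus a domino
is always determined by its two points.

A \emph{packing} is a set $A$, possibly empty, of disjoint dominoes.
Replace each inner domino of $A$ by $-cI_N$ and each outer domino of
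$A$ by $-I_M$, and let $\tau(A)$ be the trace of the resulting product
around the circle.
\end{definition}

\begin{lemma}\label{packing}
For every word $w$ we have $T_w=\sum_A\tau(A)$, the sum being over all
packings of the circle of $w$.
\end{lemma}

\begin{proof}
If $w=(i)$, both sides equal $\Tr(X_i)-M$. So let $n=|w|\ge2$.

Consider a row of $m\ge1$ \emph{cells} $G_i^*G_i$ of one colour, or a
circle of $m\ge2$ such cells. Weight a packing by a factor $-c$ for
each inner domino, $-1$ for each outer domino, and $y$ for each
uncovered point. Mark each cell boundary with $1$ if an outer domino
lies across it, and with $0$ otherwise. A cell with marks $(0,0)$ is
either uncovered or covered by an inner domino; a cell with marks
$(0,1)$ or $(1,0)$ has one uncovered point; and a cell with marks
$(1,1)$ has none. If we charge the sign of an outer domino to the
second of its two cells, then a cell with marks $(\alpha,\beta)$
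contributes $K_{\alpha\beta}$. Summing over the marks and using
(\ref{transfer}), we find that the total weight is $\Pi_m(y^2)$ for
the row and $\wt\Gamma_m(y^2)$ for the circle.

In a row, the uncovered letters still read $G_i^*G_i\cdots G_i^*G_i$.
Hence a packing of weight $\lambda y^{2j}$ turns the row into the
matrix $\lambda X_i^j$, and the sum over all packings is $\Pi_m(X_i)$.
If $w$ is not constant, its runs are rows which no domino joins. They
are packed independently, and the lemma follows in this case.

If $w=(i,\dots,i)$, cut the circle into a row at a boundary marked
$0$. This shows that a packing of weight $\lambda y^{2j}$ has
$\tau(A)=\lambda\Tr(X_i^j)$. The only packing without such a boundary
consists of $n$ outer dominoes, and for it $\tau(A)$ is $(-1)^nM$
rather than $(-1)^nN$. Therefore
\begin{align*}
\sum_A\tau(A)&=\Tr(\wt\Gamma_n(X_i))+(-1)^n(M-N)\\
&=\Tr(\Gamma_n(X_i))+(-1)^n(M-cN)=T_w.\qedhere
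\end{align*}
\end{proof}

\section{An Exact Formula for the Moments}\label{moments}

Fix words $w_1,\dots,w_r$ of total length $n$. Their circles, taken
disjoint, have $2n$ points in all. Let $\gamma$ be the permutation
sending each point to the next on its circle, and let $Y_s$ be the
letter at the point $s$. Call $s$ \emph{starred} if $Y_s$ is one of
the $G_a^*$. A pairing $\pi$ of the points, which we also regard as an
involution, is \emph{admissible} if each of its pairs carries the
letters $G_a$ and $G_a^*$ for some $a$.

Both $\gamma$ and an admissible $\pi$ exchange starred and unstarred
points, so each cycle of $\gamma\pi$ is wholly starred or wholly
unstarred. Let $f(\pi)$ be the number of fixed points of $\gamma\pi$,
let $\ell(\pi)$ be the number of its cycles of length at least two,
and let $\ell_0(\pi)$ be the number of the latter which are unstarred.

\begin{proposition}\label{exact}
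For all $M$ and $N$, and with $0^0=1$,
\begin{equation}\label{exacteq}
\E(T_{w_1}\cdots T_{w_r})=\sum_\pi\eps^{f(\pi)}
\Big(\frac MN\Big)^{\ell_0(\pi)}N^{\ell(\pi)-n},
\end{equation}
where $\pi$ runs over the admissible pairings none of whose pairs is
an outer domino.
\end{proposition}

\begin{proof}
The product of the traces around the $r$ circles, with no dominoes, is
$\sum_h\prod_s(Y_s)_{h(s),h(\gamma s)}$, where the index $h(s)$ runs
over $[N]$ if $s$ is starred and over $[M]$ otherwise. By Wick's
formula its expectation is the sum over admissible $\pi$ of
\begin{equation}\label{weight}
W(\pi)=\sum_h\prod_{\{s,t\}\in\pi}
\E\big((Y_s)_{h(s),h(\gamma s)}\,(Y_t)_{h(t),h(\gamma t)}\big).
\end{equation}
The factor belonging to $\{s,t\}$ is $1/N$ if $h(s)=h(\gamma t)$ and
$h(t)=h(\gamma s)$, and is $0$ otherwise. So $W(\pi)$ is $N^{-n}$
times the number of $h$ which are constant on the cycles of
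$\gamma\pi$.

Now let $A$ be a packing of all $r$ circles, with $\alpha$ inner and
$\beta$ outer dominoes, and let $\tau(A)$ be the product of the $r$
corresponding traces. Suppose that $\pi\supset A$. For a domino
$(s,\gamma s)$ of $A$, the middle index $h(\gamma s)$ occurs in only
one factor of (\ref{weight}). Summing over it turns that factor into
the $(h(s),h(\gamma^2s))$ entry of $\E(Y_sY_{\gamma s})$. This matrix
is $(M/N)I_N$ for an inner domino and $I_M$ for an outer one, where
$\tau(A)$ has $-cI_N$ and $-I_M$. Hence Wick's formula for the
uncovered letters gives
\[
\E(\tau(A))=\Big(-\frac{cN}M\Big)^{\alpha}(-1)^{\beta}
\sum_{\pi\supset A}W(\pi).
\]

We sum over $A$ and use Lemma \ref{packing}. Suppose that the pairs of
$\pi$ include $\alpha(\pi)$ inner and $\beta(\pi)$ outer dominoes.
These are disjoint, so every subset of them is a packing, and by the
binomial theorem
\[
\E(T_{w_1}\cdots T_{w_r})=\sum_\pi W(\pi)
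\Big(1-\frac{cN}M\Big)^{\alpha(\pi)}(1-1)^{\beta(\pi)}.
\]
Only the $\pi$ with $\beta(\pi)=0$ remain. A point is fixed by
$\gamma\pi$ exactly when $\pi$ pairs it with its predecessor, and such
a pair is a domino. So for the remaining $\pi$ the fixed points are
the second, unstarred, points of the inner dominoes of $\pi$. Thus
$\alpha(\pi)=f(\pi)$ and
\[
W(\pi)=N^{-n}M^{f(\pi)+\ell_0(\pi)}N^{\ell(\pi)-\ell_0(\pi)}.
\]
Since $1-cN/M=\eps/M$, this proves (\ref{exacteq}).
\end{proof}

\section{The Proof of Theorem \ref{mt}}\label{proof}

In (\ref{exacteq}) the range of summation does not depend on $N$, the
number $\eps$ is bounded, and $M/N=c+O(N^{-1})$. As there are $2n$
points, $\ell(\pi)\le n$, with equality exactly when every cycle of
$\gamma\pi$ has length two. All other terms are $O(N^{-1})$.

Suppose that equality holds. Then $(\gamma\pi)^2$ is the identity,
that is,
\[
\pi\gamma=\gamma^{-1}\pi .
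\]
So $\pi$ maps each circle onto a circle and reverses its direction. No
circle is mapped to itself. Otherwise, since starred and unstarred
points alternate, we would have $\pi s=\gamma^{2d+1}s$ for some $s$
and $d$; then $\pi\gamma^{d+1}s=\gamma^ds$, and $\gamma\pi$ would fix
$\gamma^{d+1}s$. Hence $\pi$ matches the circles in twos.

Conversely, if an admissible $\pi$ matches the circles in twos and
reverses their direction, then it contains no domino and every cycle
of $\gamma\pi$ has length two. For such a $\pi$ we have $f(\pi)=0$ and
$\ell_0(\pi)=n/2$, so its term in (\ref{exacteq}) is
$c^{n/2}+O(N^{-1})$.

Reversing the circle of $w$ and taking the adjoint of each letter
produces the circle of $w^*$. So the circle of $v$ can be matched in
this manner with that of $w$ in exactly $\rho(v,w^*)$ ways. Matched
words have equal lengths, and we conclude that
\begin{equation}\label{limit}
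\E(T_{w_1}\cdots T_{w_r})=\sum_{\sigma\in\PP(r)}\
\prod_{\{j,l\}\in\sigma}c^{|w_j|}\rho(w_j,w_l^*)+O(N^{-1}).
\end{equation}

Thus the limiting moments satisfy Wick's formula. Because
$\ol{T_w}=T_{w^*}$, the real and imaginary parts of the $T_w$ are
linear combinations of the $T_w$, and by multilinearity their limiting
moments satisfy Wick's formula too. Their limiting covariance is
positive semidefinite, being a limit of covariances. So these are the
moments of a centred Gaussian family and, a Gaussian law being
determined by its moments, we have convergence in distribution. The
case $r=2$ of (\ref{limit}) gives (\ref{covariance}).

If $v$ is a rotation of neither $w$ nor $w^*$, then
$\E(Z_v\ol{Z_w})=\E(Z_vZ_w)=0$, so the real and imaginary parts of
$Z_v$ are uncorrelated with those of $Z_w$. In a jointly Gaussian
family this gives the asserted independence. Finally, the means follow
from $\E(T_w)\to0$ and the definition of $T_w$, and the variances from
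the values of $\rho(w,w)$ found in Section \ref{wishart}. \qed

\begin{remark}
The limiting means of $\Tr(\Pi_n(X_i))$, which are also recorded in
\cite{kms}, follow at once. We have $\Pi_1=\Gamma_1$ and
$\Pi_2=\Gamma_2+\Gamma_1$, and the relation $C_n=U_n-U_{n-2}$ gives
$\Pi_n=c\,\Pi_{n-2}+\Gamma_n+\Gamma_{n-1}$ for $n\ge3$. By Theorem
\ref{mt} the mean of $\Tr(\Gamma_n(X_i)+\Gamma_{n-1}(X_i))$ tends to
$0$ for $n\ge2$. Hence $\E(\Tr(\Pi_n(X_i)))$ tends to $c'c^k$ for
$n=2k+1$, and to $0$ for even $n\ge2$.
\end{remark}

\end{document}
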